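\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{On diamond-free strongly regular graphs\\ of negative Latin square type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study diamond-free strongly regular graphs with parameters
$((n^2+3n-\lambda)^2,\,n(n^2+3n-\lambda+1),\,\lambda,\,n(n+1))$ and
$\lambda\ge1$. The case $\lambda=1$ was settled by Bondarenko and Radchenko.
We prove that always $n\le\lambda(\lambda+3)$. When $\lambda+2$ is a prime
power, we determine for which $(\lambda,n)$ such a graph exists, apart from
three pairs. We also show that no generalized quadrangle has order
$(s,s^2-s-1)$ with $s\ge4$.
\end{abstract}
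{\bf Keywords:} strongly regular graph, partial quadrangle, generalized
quadrangle, Norton algebra\\
{\bf AMS subject classification.} 05E30, 51E12, 51E14

\section{Introduction}

A $k$-regular graph on $v$ vertices is strongly regular with parameters
$(v,k,\lambda,\mu)$ if two distinct vertices have $\lambda$ or $\mu$ common
neighbors according as they are adjacent or not. It is of negative Latin square
type if
\begin{equation}\label{par}
v=m^2,\quad k=n(m+1),\quad \mu=n(n+1),\qquad\text{where } m=n^2+3n-\lambda,
\end{equation}
for a positive integer $n$. The eigenvalues are then $k$, $n$ and $n-m$, and
the last one has multiplicity $k$.

The graph is \emph{diamond-free} if each neighborhood is a disjoint union of
cliques. Then the maximal cliques, called \emph{lines}, have $\lambda+2$
vertices and form a partial quadrangle~\cite{Cam}. For $\lambda\le1$ the
condition holds automatically.

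Diamond-free graphs with parameters~\eqref{par} and $n=\lambda+1$ exist
whenever $q=\lambda+2$ is a prime power. They are induced on the points not
collinear with a given point in a generalized quadrangle of order $(q,q^2)$;
see~\cite{IS}. Examples are also known for $(\lambda,n)=(1,1)$, $(1,4)$ and
$(2,2)$: the $3\times3$ grid, the Games graph, and the generalized quadrangle
of order $(3,5)$.

Bondarenko and Radchenko~\cite{BR} proved that $\lambda=1$ forces
$n\in\{1,2,4\}$. For $\lambda=2$, Mohammadian and Tayfeh-Rezaie~\cite{MT}
obtained $n\in\{2,3,10\}$ under an extra hypothesis: for any two nonadjacent
vertices, some third vertex is adjacent neither to them nor to any of their
common neighbors. They conjectured that this hypothesis is unnecessary, and they
excluded $n=4$ without it. For $\lambda\ge3$ the closest work we know concerns
graphs that are assumed to come from a cap in a projective
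space~\cite{Cal,TW}. We treat all $\lambda\ge1$, with no assumption of either
kind.

\begin{theorem}\label{th1}
Let $\lambda\ge1$ and $n\ne\lambda+1$. If there is a diamond-free strongly
regular graph with parameters~\eqref{par}, then one of the following holds:
\begin{itemize}
\item[(a)] $(\lambda,n)$ is $(1,1)$, $(1,4)$ or $(2,2)$;
\item[(b)] $(\lambda,n)$ is $(2,6)$, $(2,10)$ or $(3,8)$;
\item[(c)] $\lambda+2$ is not a prime power, $(\lambda+2)^2$ divides $m$, and\\
$\lambda+2\le n\le\lambda^2+2\lambda-2$.
\end{itemize}
In particular, $n\le\lambda(\lambda+3)$.
\end{theorem}

Thus, if $\lambda\ge5$ and $\lambda+2$ is a prime power, a graph exists exactly
when $n=\lambda+1$. The conjecture of~\cite{MT} holds for every $n\ne6$.

The classification is not complete. We do not decide the three pairs in~(b),
although we show that a graph for $(2,10)$ must come from a $430$-cap in
$PG(6,4)$; the existence of such a cap is an old question~\cite{Cal}. Nor do we
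exclude~(c). It leaves at most $2^\omega-2$ values of $n$, where $\omega$ is the
number of primes dividing $q=\lambda+2$. Indeed, the congruence
$(n+1)(n+2)\equiv q\pmod{q^2}$ has $2^\omega$ solutions, two of which are
$\lambda+1$ and $\lambda(\lambda+3)$. Our method says nothing about $\lambda=0$.

The proof has two parts. In Section~3 we show that for $\lambda\ge4$ the Norton
algebra of the graph is a direct sum of algebras of regular simplices, which
gives $(\lambda+2)^2\mid m$. In Section~4 we show that for
$n\ge\lambda^2+2\lambda-1$ the vertex set is a vector space over
$F_{\lambda+2}$. The idea of passing from the Euclidean representation to a
vector space comes from~\cite{BR}, and the cocliques of Section~4 appear for
$\lambda=2$ in~\cite{MT}. Unlike those papers, we do not start by constructing
automorphisms.

The case $n=\lambda$ concerns generalized quadrangles and deserves a separate
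statement.

\begin{theorem}\label{th2}
There is no generalized quadrangle of order $(s,s^2-s-1)$ with $s\ge4$. In
particular, there is none of order $(4,11)$.
\end{theorem}

These orders satisfy the classical conditions of~\cite[Section~1.2]{PT}, and as
far as we know they had not been excluded. Both theorems are proved in
Section~5.

\section{Euclidean representation}

In Sections 2--4, $\Gamma$ is a diamond-free graph with
parameters~\eqref{par}, vertex set $V$ and adjacency matrix $A$, and
$\lambda\ge2$. We write $N(x)$ for the neighborhood of $x$ and put
$$s=\lambda+1,\qquad q=\lambda+2,\qquad h=k/s.$$
A vertex outside a line has at most one neighbor on it. So a non-neighbor of $x$
has a neighbor on exactly $\mu$ of the $h$ lines through $x$. Since
$k-s\mu=n(n+2)(n-\lambda)$, we have $n\ge\lambda$, with equality only when
$\mu=h$.

The matrix $nJ+m(nI-A)$ is $v$ times the projection onto the eigenspace of
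$n-m$. Hence we may identify the vertices with vectors in $\mathbb R^k$ so that
\begin{equation}\label{gram}
\langle x,u\rangle=n+m\,\delta_x(u),\qquad
\delta_x(u)=\begin{cases}n,&u=x,\\-1,&u\in N(x),\\0&\text{otherwise.}\end{cases}
\end{equation}
Writing $\E$ for the average over $V$, we have
\begin{equation}\label{des}
\E\,w=0,\qquad \E\,ww^{T}=I,\qquad \sum_{w\in N(x)}w=(n-m)x.
\end{equation}
For $a,b,c\in\mathbb R^k$ put
$$
L_a=\E\,\langle a,w\rangle ww^T,\qquad a\star b=L_ab,\qquad
T(a,b,c)=\langle a\star b,c\rangle.
$$
The form $T$ is symmetric, and $\star$ is the product of the Norton
algebra~\cite{CGS}. Matrices carry the inner product
$\langle Y,Z\rangle=\tr Y^TZ$.

\begin{lemma}\label{l1}
Let $x,u$ be distinct vertices, and let $C=N(x)\cap N(u)$.
\begin{itemize}
\item[(i)] We have $x\star x=\lambda x$. If $u\in N(x)$, then
$x\star u=\sum_{w\in C}w$. Otherwise $x\star u=n(x+u)+\sum_{w\in C}w$.
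\item[(ii)] $L_x^2=(\lambda-1)L_x+\lambda I$.
\item[(iii)] $\tr L_a=0$, $\tr L_aL_b=\lambda\langle a,b\rangle$, and
$\tr L_aL_bL_c=(\lambda-1)T(a,b,c)$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{gram} and \eqref{des},
$$
L_x=nI+\frac1m\Bigl(nxx^T-\sum_{w\in N(x)}ww^T\Bigr).
$$
Applying this to a vertex gives (i).

So $L_x$ acts on the vectors of $N(x)$ as the adjacency matrix of the graph
$hK_s$, which satisfies (ii). On their orthogonal complement $L_x=nI$, and this
settles the case $n=\lambda$. If $n>\lambda$, the Gram matrix of $N(x)$ is
positive definite, because $hK_s$ has largest eigenvalue $\lambda$. Then $N(x)$
is a basis, and (ii) follows.

Finally, $\tr L_aY=\E\,\langle a,w\rangle\langle w,Yw\rangle$. Take $Y=I$, $L_b$
and $L_bL_c$, and use $\langle w,L_bw\rangle=\lambda\langle b,w\rangle$ and
$\langle w,L_bL_cw\rangle=\langle b,L_w^2c\rangle$. This gives (iii).
\end{proof}

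By (ii), $P_x=(L_x+I)/s$ and $Q_x=I-P_x$ are orthogonal projections. By (iii),
$P_x$ has rank $h$ and
\begin{equation}\label{norm}
\|L_aP_x\|^2=\tfrac1s\tr L_a^2(L_x+I)
=\tfrac1s\bigl(\lambda^2|P_xa|^2+|Q_xa|^2\bigr).
\end{equation}
When $x$ is clear we write $P$ and $Q$.

\section{Splitting into simplices}

We say that $\Gamma$ \emph{splits} if $\mathbb R^k$ is an orthogonal sum of
$s$-dimensional subspaces invariant under all $L_a$. The Norton algebra of a
Hamming graph decomposes in this way (see~\cite{Hu}). The aim of this section is
the following

\begin{proposition}\label{p1}
The graph $\Gamma$ splits in each of the following cases:
\begin{itemize}
\item[(A)] $\lambda\ge4$;
\item[(B)] $\im P_x$ is closed under $\star$ for every vertex $x$;
\item[(C)] $n=\lambda$.
\end{itemize}
\end{proposition}

The matrices $L_a$ are symmetric, so $\mathbb R^k$ is an orthogonal sum of
minimal invariant subspaces. Fix one of them, $U$, and let $g=\dim U$. We must
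show that $g=s$.

We have $U\star U^\perp\subset U\cap U^\perp=0$. Replace each vertex by its
projection to $U$ and each operator by its restriction to $U$. The first two
identities in~\eqref{des}, Lemma~\ref{l1}\,(ii),\,(iii) and~\eqref{norm} remain
valid. In particular, $g/s=\tr P_x$ is a positive integer.

Let $e_1,\dots,e_g$ be an orthonormal basis of $U$, and put $L_i=L_{e_i}$. On
$g\times g$ matrices define the self-adjoint operator
$$R(Z)=\E\,L_xZL_x=\sum_iL_iZL_i.$$
It preserves symmetric and skew matrices. From $L_ia=L_ae_i$ we get
$R(ab^T)=L_aL_b$. Taking $a=b=x$, averaging, and using Lemma~\ref{l1}\,(ii), we
obtain
\begin{equation}\label{known}
R(I)=\lambda I,\qquad R(L_a)=(\lambda-1)L_a.
\end{equation}
The next lemma shows that the remaining eigenvalues are small. Put
$\beta=\lambda/(\lambda-1)$.

\begin{lemma}\label{l2}
Let $R(Z)=\theta Z$ and $\|Z\|=1$. Then $-1\le\theta\le\lambda$, and the
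following hold.
\begin{itemize}
\item[(i)] If $\theta=-1$, then $P_xZP_x=0$ for all $x$. If $\theta=\lambda$ and
$Z$ is symmetric, then $Z$ is scalar.
\item[(ii)] If $Z$ is symmetric and orthogonal to $I$ and to all $L_a$, then
$\theta\le\beta$.
\item[(iii)] If $Z$ is skew, then $\theta\le1$. In case {\rm(B)} we even have
$\theta\in\{0,-1\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\E L_x=0$,
\begin{equation}\label{av1}
\E\|PZP\|^2=\frac{\theta+1}{s^2},\qquad \E\|QZP\|^2=\frac{\lambda-\theta}{s^2}.
\end{equation}
This gives the bounds on $\theta$ and the first claim in (i). If
$\theta=\lambda$ and $Z$ is symmetric, then $Z$ commutes with every $L_x$. Its
eigenspaces are then invariant, so $Z$ is scalar.

Next, $\E\langle Zx,L_xZx\rangle=\sum_i\tr Z^TL_iZL_i=\theta$, whence
\begin{equation}\label{av2}
\E|PZx|^2=\frac{\theta+1}{s},\qquad \E|QZx|^2=\frac{\lambda-\theta}{s}.
\end{equation}
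In (ii) and (iii) the matrix $Z$ is orthogonal to all $L_a$. Therefore
\begin{equation}\label{key}
\theta\langle Zx,a\rangle=\sum_i\langle ZL_xe_i,L_ae_i\rangle
=\langle ZL_x,L_a\rangle=s\langle ZP,L_aP\rangle.
\end{equation}

For (ii) take $a=\theta(\lambda^{-2}P+Q)Zx$. By \eqref{norm} and \eqref{key},
$$
0\le\|ZP-L_aP\|^2
=\|ZP\|^2-\frac{\theta^2}{s}\bigl(\lambda^{-2}|PZx|^2+|QZx|^2\bigr).
$$
Average over $x$, using $\E\|ZP\|^2=1/s$ and \eqref{av2}. The result factors as
$$(\lambda-\theta)(\theta+1)\bigl(\lambda-(\lambda-1)\theta\bigr)\ge0.$$
Since $\theta\ne\lambda$ by (i), we get $\theta\le\beta$.

Now let $Z$ be skew. Then $PZP$ is orthogonal to $PL_aP$, so \eqref{key} becomes
\begin{equation}\label{skew}
\theta\langle Zx,a\rangle=s\langle QZP,QL_aP\rangle.
\end{equation}
If $\theta=\lambda$, then $QZP=0$ by~\eqref{av1}, and so $Zx=0$ for all $x$,
which is impossible. For $a=\theta QZx$ we obtain from \eqref{norm} and
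\eqref{skew}
$$0\le\|QZP-QL_aP\|^2\le\|QZP\|^2-\theta^2|QZx|^2/s.$$
Averaging gives $(\lambda-\theta)(1-\theta^2)\ge0$, so $\theta\le1$. In case (B)
we have $QL_aP=0$ for $a\in\im P$. Then \eqref{skew} gives $\theta PZx=0$, and
\eqref{av2} gives $\theta(\theta+1)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
\emph{Case} (A). Write $R=\sum_iL_i\otimes L_i$, and let $\tau$ denote
transposition. By Lemma~\ref{l1}\,(iii) and~\eqref{known},
\begin{gather*}
\tr R=0,\qquad \tr R^2=g\lambda^2,\qquad \tr R^3=g\lambda(\lambda-1)^2,\\
\tr R\tau=\sum_i\tr L_i^2=g\lambda,\qquad
\tr R^2\tau=\sum_i\langle R(L_i),L_i\rangle=g\lambda(\lambda-1).
\end{gather*}
Let $\sigma_j$ be the sum of the $j$th powers of the eigenvalues of $R$ on skew
matrices. Let $\sigma_j'$ be the same sum on the symmetric matrices orthogonal
to $I$ and to the $g$-dimensional space of all $L_a$. Then
\begin{gather*}
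\sigma_0=\tbinom g2,\qquad \sigma_1=-\tfrac12g\lambda,\qquad
\sigma_2=\tfrac12g\lambda,\\
\sigma_0'=\tbinom g2-1,\qquad \sigma_1'=-\tfrac12g(\lambda-2)-\lambda,\qquad
\sigma_2'=\tfrac12g(3\lambda-2)-\lambda^2,\\
\sigma_3+\sigma_3'=g(\lambda-1)^2-\lambda^3.
\end{gather*}
By Lemma~\ref{l2}, the weights $1-\theta$ on the first family of eigenvalues and
$\beta-\theta$ on the second are nonnegative. The Cauchy--Schwarz inequality
with these weights gives
\begin{equation}\label{cs}
\sigma_2+\beta\sigma_2'-(\sigma_3+\sigma_3')\ \ge\
\frac{(\sigma_2-\sigma_1)^2}{\sigma_0-\sigma_1}
+\frac{(\sigma_2'-\beta\sigma_1')^2}{\beta\sigma_0'-\sigma_1'}.
\end{equation}
Regard both sides as functions of $g\ge s$. At $g=s$ they are equal, because
there $\sigma_0=-\sigma_1=\sigma_2$, $\sigma_0'=-\sigma_1'=\sigma_2'$ and
$\sigma_3+\sigma_3'=-\sigma_0-\sigma_0'$. The left side is linear with slope
$$-\frac{2\lambda^3-10\lambda^2+9\lambda-2}{2(\lambda-1)},$$
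which is negative for $\lambda\ge4$. The first term on the right equals
$2g\lambda^2/(g+\lambda-1)$ and increases. The second increases too, since
$(\sigma_2'-\beta\sigma_1')/g$ is positive and increasing, while
$$
\frac{\beta\sigma_0'-\sigma_1'}{g^2}
=\frac\beta2+\frac{\lambda-2-\beta}{2g}+\frac{\lambda-\beta}{g^2}
$$
is positive and decreasing. Hence \eqref{cs} forces $g=s$.

\emph{Case} (B). Fix $x$. By Lemma~\ref{l2}\,(iii), the commutator
$[L_a,L_b]=R(ab^T-ba^T)$ lies in the eigenspace of $-1$. Hence
$P[L_a,L_b]P=0$. So the symmetric operators $L_a$, $a\in\im P$, commute on
$\im P$, and they have a common eigenvector $c\in\im P$.

Since $\langle c\star c,x\rangle=\lambda|c|^2\ne0$, we can scale $c$ so that
$c\star c=\lambda c$. Then $L_cP$ has image $\mathbb Rc$ and is symmetric, so
$\|L_cP\|^2=\lambda^2$. Now \eqref{norm} gives $|c|^2=s$.

By Lemma~\ref{l1}\,(iii), the eigenvalues $\eta$ of $L_c$ on $c^\perp$ satisfy
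$$\sum\eta^2=\lambda,\qquad\sum\eta^3=-\lambda.$$
Let $e\perp c$ be a unit eigenvector with eigenvalue $\eta$, and put
$Z=ce^T-ec^T$. Then
$2(\lambda\eta-\eta^2)=\langle Z,R(Z)\rangle\ge-\|Z\|^2=-2s$, so $\eta\ge-1$. As
$\sum\eta^2(\eta+1)=0$, exactly $\lambda$ of the $\eta$ equal $-1$ and the others
vanish. Thus $\Pi=cc^T-L_c$ is a projection of rank $s$, and
$$R(\Pi)=L_c^2-(\lambda-1)L_c=\lambda\Pi.$$
By Lemma~\ref{l2}\,(i) we have $\Pi=I$, that is, $g=s$.

\emph{Case} (C). We work in $\mathbb R^k$ and verify (B), using the standard
Naimark complement of a tight frame. For $n=\lambda$ the sum of the vertices of
a line $\ell$ has norm $0$. Hence $\sum_{y\in\ell}P_y=(q/s)I$.

Write $P_y=M_yM_y^T$, where $M_y$ has $h$ orthonormal columns, and let
$M=(M_y)_{y\in\ell}$. Then $MM^T=(q/s)I$. So $qI-sM^TM$ is positive semidefinite
of rank $qh-k=h$, and its diagonal blocks equal $I$. Its blocks are therefore
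$O_x^TO_y$ for some orthogonal $h\times h$ matrices $O_y$. It follows that
$P_xP_yP_x=s^{-2}P_x$ for all adjacent $x,y$.

Thus $P_xL_yP_x$ does not depend on $y\in N(x)$. By the proof of
Lemma~\ref{l1}\,(ii), $\im Q_x$ is spanned by differences of neighbors of $x$.
Hence $T(a,b,c)=0$ for $a\in\im Q_x$ and $b,c\in\im P_x$, which is (B).
\end{proof}

Suppose that $\Gamma$ splits as $U_1\oplus\dots\oplus U_h$. We call the
projection $x_i$ of a vertex $x$ to $U_i$ its $i$th \emph{coordinate}, and put
$S(x,u)=\{i:x_i=u_i\}$.

\begin{lemma}\label{l3}
Suppose that $\Gamma$ splits. Then each coordinate takes $q$ values, equally
often, and they are the vertices of a regular simplex centered at $0$. For all
$x,u,w\in V$, the vector $z=x\star u+x+u$ satisfies
\begin{equation}\label{z}
z=q\sum_{i\in S(x,u)}x_i,\qquad
\langle z,w\rangle=q^2|S(x,u)\cap S(x,w)|-q|S(x,u)|.
\end{equation}
Moreover, $q^2\mid m$ if $n>\lambda$, and $\lambda=2$ if $n=\lambda$.
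\end{lemma}
\begin{proof}
On $U_i$ the projection $P_x$ has rank one and fixes $x_i$. Computing $\tr L_x^2$
on $U_i$ gives $|x_i|^2=s$. So $L_x=x_ix_i^T-I$ on $U_i$. Now $L_xu=L_ux$ reads
$$(\langle x_i,u_i\rangle+1)(x_i-u_i)=0,$$
and distinct values have inner product $-1$. Pairing $\E\,w_i=0$ with any value
shows that this value has frequency $1/q$. Also, $x_i\star u_i$ equals
$\lambda x_i$ if $x_i=u_i$, and $-x_i-u_i$ otherwise. This proves~\eqref{z}.

Let $n>\lambda$, and fix a non-neighbor $w$ of $x$. For $u\in N(x)$, the vector
$z$ is the sum of the vertices of the line $xu$. As $0<\mu<h$, the product
$\langle z,w\rangle$ takes both values $qn-m$ and $qn$ when $u$ varies. The
number $|S(x,u)|$ stays constant, since $\langle x,u\rangle=q|S(x,u)|-h$. So
$q^2\mid m$ by~\eqref{z}.

Finally, let $c_1,c_2,c_3$ be values of three distinct coordinates. They are
orthogonal, and $T(c_1,c_2,c_3)=0$. So the proportion of vertices having these
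three values is $\E\prod_i\bigl((1+\langle c_i,w\rangle)/q\bigr)=q^{-3}$. For
$n=\lambda$ we get $q^3\mid v=q^2(q-2)^2$, and hence $q=4$.
\end{proof}

\section{Vector space structure}

In this section we assume that $n\ge\lambda^2+2\lambda-1$, that is,
$n+1\ge\lambda q$. Note that then $n>2s$ and $m\ge(n+1)^2$. We will prove the
following

\begin{proposition}\label{p2}
The number $q$ is a prime power. One can identify $V$ with $F_q^d$, $d\ge5$, so
that two vertices are adjacent exactly when their difference spans a point of a
fixed cap in $PG(d-1,q)$.
\end{proposition}

We say that $f\in\mathbb R^k$ has \emph{degree} $j\in\mathbb Z$ if
$\langle f,w\rangle=jn+m\delta_f(w)$ with $\delta_f(w)\in\mathbb Z$ for all
$w\in V$. An integer combination of vertices has degree $j$ whenever its
coefficient sum is $j$ modulo $m$. By Lemma~\ref{l1}\,(i), a product of two
vertices is such a combination with $j=\lambda$, because $2n+\mu=m+\lambda$.

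Let $f$ have degree $j$, and write $\delta=\delta_f$. From~\eqref{des} we get
$\sum_w\delta(w)=-jnm$ and
\begin{gather}
\Sigma(f):=\sum_w\delta(w)(\delta(w)+1)=|f|^2+j^2n^2-jnm,\label{Sig}\\
\sum_w\delta(w)(\delta(w)+1)\,w=f\star f+(m-2jn)f.\notag
\end{gather}
The numbers $\delta(w)(\delta(w)+1)$ are nonnegative, and distinct vertices have
inner product at most $n$. Hence $\Sigma(f)\ge0$, and for each vertex $w$,
\begin{equation}\label{loc}
T(f,f,w)+(m-2jn)\bigl(jn+m\delta(w)\bigr)\le
n\Sigma(f)+mn\,\delta(w)(\delta(w)+1).
\end{equation}

Call a nonadjacent pair $x,u$ \emph{good} if $x\star u$ is a sum of $\lambda$
vertices that form, together with $x$ and $u$, a coclique of size $q$. Otherwise
call the pair \emph{bad}.

\begin{lemma}\label{l4}
If the pair $x,u$ is bad, then $T(P_xu,P_xu,Q_xu)>nm^2/s^3$.
\end{lemma}
\begin{proof}
The vector $y=x\star u$ has degree $\lambda$. Write $\delta=\delta_y$. By
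Lemma~\ref{l1} and~\eqref{Sig}, $|y|^2=\lambda n(m+\lambda)$ and
$\Sigma(y)=\lambda^2\mu$. Lemma~\ref{l1}\,(i) also shows that $\delta(w)\le0$ if
$w$ is equal or adjacent to $x$ or $u$. For all other $w$ it gives
\begin{equation}\label{triad}
\delta(w)=n-|N(x)\cap N(u)\cap N(w)|.
\end{equation}

\emph{Step 1. If $\delta(w)>0$, then $\delta(w)\ge n+1-2\lambda$.}
The vector $f=(L_w+I)y$ has degree $s\lambda$, and
$|f|^2=s\,(T(y,y,w)+|y|^2)$. So $\Sigma(f)\ge0$ means that
$$T(y,y,w)\ge-\lambda^2n-s\lambda^2n^2.$$
Insert this in \eqref{loc} for $y$ and divide by $mn$. With
$c=n+2-2\lambda-\lambda/n$, we get
$$
\delta(w)\bigl(c-\delta(w)\bigr)\le\lambda(\lambda-1)+\frac{\lambda^2s(n+1)}{m}
\le\lambda^2-\frac\lambda q<\lambda^2-\frac\lambda n\le c-1.
$$
Hence $\delta(w)\notin[1,c-1]$, and the claim follows.

\emph{Step 2. Fewer than $\lambda$ vertices have $\delta(w)>0$.}
Suppose that $w_1,\dots,w_\lambda$ are distinct and $\delta(w_i)=n-a_i>0$. Then
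$0\le a_i\le2\lambda-1$. Let $w_i$ have $r_i$ neighbors among these vertices, and
put $b_i=a_i-r_i$. The vector $f=y-\sum w_i$ has degree $0$, and
$\delta_f(w_i)=-b_i$. Since $\langle f,y\rangle=m\sum a_i$, we have
$$|f|^2=me,\qquad\text{where}\quad e=\sum_i(2b_i+r_i).$$
Apply \eqref{loc} to $\pm f$, using $L_w\ge-I$. For every value $b$ of
$|\delta_f|$ this gives
\begin{equation}\label{b}
b\,(m-n-nb)\le(n+1)e.
\end{equation}

First suppose that $b=\max b_i\ge1$. Then $b\le2\lambda-1$ and
$e\le2\lambda b+\lambda(\lambda-1)$, so
$$
(n+1)^2-s=m-n\le nb+(n+1)\bigl(2\lambda+\lambda(\lambda-1)/b\bigr).
$$
The right side is convex in $b$. At $b=1$ it is at most $n+(n+1)(n-1)$. At
$b=2\lambda-1$ it is less than $(n+1)(\frac92\lambda-1)-s$, and
$\frac92\lambda-1\le\lambda q\le n+1$. In both cases it is less than
$(n+1)^2-s$, a contradiction.

So all $b_i\le0$, and $e\le\lambda(\lambda-1)\le n-1$. If $f\ne0$, then some
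value $b$ of $|\delta_f|$ is positive, and $b\le n$ because $m^2b^2\le mek$. On
$[1,n]$ the left side of \eqref{b} is concave and is smallest at $b=1$. There it
equals $n^2+n-\lambda>(n+1)e$, a contradiction. Hence $f=0$. Then all $b_i$ and
$r_i$ vanish, and the pair $x,u$ is good, contrary to assumption.

\emph{Step 3.} Put $\Theta=\sum_w\delta(w)(\delta(w)+1)(\delta(w)+2)$. The terms
with $\delta(w)\le0$ are nonpositive, and $n(n+1)(n+2)=n(m+q)$. So Step~2 gives
$\Theta\le(\lambda-1)n(m+q)$.

Expanding $\E(\lambda n+m\delta(w))^3$ and using the first two moments of
$\delta$, we find
$$T(y,y,y)=m\Theta-\lambda n\bigl(m^2-(\lambda^2-3\lambda)m-\lambda^3\bigr).$$
By Lemma~\ref{l1},
$$
T(y,y,u)=(\lambda-1)|y|^2+\lambda^2n,\quad T(y,u,u)=\lambda^2n,\quad
T(u,u,u)=\lambda k.
$$
Since $sPu=y+u$ and $sQu=\lambda u-y$, these formulas combine to
$$
s^3\,T(Pu,Pu,Qu)=m\bigl(\lambda n(m+q)-\Theta\bigr)\ge mn(m+q).\qedhere
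$$
\end{proof}

For a good pair $x,u$, let $H(x,u)$ be the corresponding coclique. It is unique,
since its other vertices are those with $\delta(w)>0$. For adjacent $x,u$, let
$H(x,u)$ be the line through them.

In both cases, if $w\in H(x,u)\setminus\{x\}$, then
\begin{equation}\label{H}
P_xw=P_xu,\qquad H(x,w)=H(x,u).
\end{equation}
For a line this follows from Lemma~\ref{l1}\,(i). For a coclique and $w\ne u$ we
have $T(x,u,w)=\lambda n+mn$, whence $\langle u-w,(L_x+I)(u-w)\rangle=0$. Thus
$x\star w+w=x\star u+u$, so the pair $x,w$ is good and \eqref{H} holds.

\begin{lemma}\label{l5}
There are no bad pairs, and $\Gamma$ splits.
\end{lemma}
\begin{proof}
Fix $x$, and let $B$ be the set of vertices forming a bad pair with $x$.
By~\eqref{H}, the set $V\setminus(B\cup\{x\})$ is partitioned into sets
$H(x,u)\setminus\{x\}$. On each of them $Pw$ is constant and $\sum Qw=0$. Also
$Qx=0$.

Therefore $\E\,(Pw)(Qw)^T=PQ=0$ implies $\sum_{w\in B}(Pw)(Qw)^T=0$. So the
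dimensions $\rho$ and $\rho'$ of the spans of $\{Pw:w\in B\}$ and
$\{Qw:w\in B\}$ satisfy $\rho+\rho'\le|B|$. In the same way,
$$
\Phi(a,b,c):=T(Pa,Pb,Qc)
=\frac1v\sum_{w\in B}\langle a,Pw\rangle\langle b,Pw\rangle\langle c,Qw\rangle.
$$
Let $t$ be the sum of the squared entries of $\Phi$ in an orthonormal basis.
By~\eqref{norm}, for unit vectors $a\in\im P$ and $c\in\im Q$,
$$
\|PL_aQ\|^2\le\|L_a\|^2-\|L_aP\|^2=\lambda/s,\qquad \|PL_cP\|^2\le1/s.
$$
Summing over orthonormal bases of the two spans, we get $t\le\rho\lambda/s$ and
$t\le\rho'/s$. Hence $t\le|B|\lambda/s^2$.

On the other hand, $t=v^{-1}\sum_{w\in B}\Phi(w,w,w)$. If $B\ne\emptyset$, then
Lemma~\ref{l4} gives $t>|B|n/s^3\ge|B|\lambda/s^2$, a contradiction. Thus
$B=\emptyset$ and $\Phi=0$. This is condition (B) of Proposition~\ref{p1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
By \eqref{H}, the sets $H(x,u)$ are the blocks of a linear space on $V$.
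By~\eqref{z}, each coordinate is either constant on a block or takes all $q$
values on it.

Let $x,u,w$ be vertices not on a common block. Put $S=S(x,u)\cap S(x,w)$ and
$\xi=\sum_{i\in S}x_i$. The set $F$ of vertices that agree with $x$ on $S$ is a
subspace of the linear space. We claim that $|F|=q^2$.

A coordinate outside $S$ takes all $q$ values on $F$, and it takes them equally
often. Indeed, the blocks through a point of $F$ having a third value match the
points having any two given values. Therefore
\begin{equation}\label{F1}
\sum_{p\in F}p=|F|\,\xi.
\end{equation}
Let $z$ and $z'$ be the sums of the vertices of $H(x,u)$ and $H(x,w)$.
By~\eqref{z}, $z\star z'=\lambda q^2\xi$. Expand this product into $q^2$ products
of vertices, and write each as a sum of $\lambda$ vertices of $F$. We obtain
\begin{equation}\label{F2}
\sum_{p\in F}\nu(p)\,p=\lambda q^2\xi,\qquad \sum_{p\in F}\nu(p)=\lambda q^2.
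\end{equation}
Here $\nu(x)=\lambda$, since only the term $x\star x$ contributes to $x$.

Let $w$ and $x$ have $\alpha$ and $\alpha'$ neighbors in $H(x,u)$, respectively.
If this block is a line, then $\alpha\le1$ and $\alpha'=s$. Otherwise
$\alpha'=0$, and $\alpha\le2$ by~\eqref{triad}. In both cases
$s\alpha+\alpha'\le2s<n$. By \eqref{z} and \eqref{gram},
$$
q^2s|S|=s\langle z,w\rangle+\langle z,x\rangle
=q^2n+m(n-s\alpha-\alpha')>q^2n.
$$
Pairing \eqref{F1} with a vertex of $F$ shows that the subgraph induced on $F$ is
regular of valency $n-|F|(s|S|-n)/m<n$. So, if $A_F$ is its adjacency matrix,
then $nI-A_F$ is invertible.

By \eqref{F1} and \eqref{F2}, the function $\phi=\nu/(\lambda q^2)-1/|F|$ on $F$
satisfies $\sum\phi(p)=0$ and $\sum\phi(p)p=0$. By~\eqref{gram}, this gives
$(nI-A_F)\phi=0$. Hence $\phi=0$, and $\phi(x)=0$ proves the claim.

Thus $F$ is an affine plane of order $q\ge4$, and it is generated by $x,u,w$.
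Buekenhout's theorem~\cite{Bu} states that a linear space with at least four
points on each block, in which any three noncollinear points generate an affine
plane, is an affine space. As $v=m^2>q^4$, our space is $AG(d,q)$ with $q$ a
prime power and $d\ge5$.

The $q$ level sets of a coordinate are disjoint subspaces of size $v/q$, so they
are parallel hyperplanes. Hence $\langle x,u\rangle=q|S(x,u)|-h$ depends only on
the direction of $u-x$, and so does adjacency. The directions of edges form a
cap. Otherwise, three of them would be spanned by $a$, $b$ and $a+b$, and the
edge $\{0,a+b\}$ would have a common neighbor $a$ outside its line.
\end{proof}

\section{Proof of main results}

Two small cases are removed by an argument of Bruck--Ryser type.

\begin{lemma}\label{l6}
There is no diamond-free graph with parameters~\eqref{par} for
$(\lambda,n)=(3,10)$ or $(2,5)$.
\end{lemma}
\begin{proof}
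Let $p$ be a prime not dividing $m$. Since $f=\E\langle f,w\rangle w$, the
$\mathbb Z_{(p)}$-lattice spanned by $V$ is self-dual. Recall that $N(x)$ is a
basis of the rational span of $V$.

For $(3,10)$ we have $m=127$ and $h=320$. The Gram determinant of $N(x)$ is
$117^2(127\cdot7)^{319}(127\cdot11)^{960}$. Its $7$-adic valuation is odd, a
contradiction.

For $(2,5)$ we have $m=38$ and $h=65$, and we take $p=3$. The rational span of
$V$ is the orthogonal sum of the following parts:
\begin{itemize}
\item the vector $x$, of squared length $3\cdot65$;
\item for each of the $65$ lines $\{x,y,y',y''\}$, the vectors $y-y'$ and
$y+y'-2y''$, of squared lengths $3\cdot152$ and $9\cdot152$;
\item the span of the differences of the sums of these lines, whose Gram matrix
is $9\cdot38$ times that of the root lattice $A_{64}$, of determinant $65$.
\end{itemize}
As $65\equiv152\equiv-1\pmod3$, the second residue form at $3$
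(see~\cite[Chapter~IV]{MH}) is $66\langle-1\rangle$. It is nonzero in the Witt
group $W(F_3)\cong\mathbb Z/4$. But this residue vanishes for a space containing
a self-dual $\mathbb Z_{(3)}$-lattice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
For $\lambda=1$ this is the theorem of~\cite{BR}. Let $\lambda\ge2$, and recall
that $n\ge\lambda$. If $n=\lambda$, then $\lambda=2$ by Proposition~\ref{p1} and
Lemma~\ref{l3}.

Suppose that $n\ge\lambda^2+2\lambda-1$. By Proposition~\ref{p2}, the graph comes
from a cap of $h$ points spanning $PG(d-1,q)$, where $q\ge4$ and $d\ge5$.
Calderbank~\cite{Cal} and Tzanakis and Wolfskill~\cite{TW} proved that if such a
cap defines a strongly regular graph, then $q=4$ and $(d,h)$ is $(6,78)$ or
$(7,430)$. Here $h=n(n^2+3n-1)/3$ and $n\ge7$, so $n=10$ and $h=430$.

It remains to consider $\lambda+2\le n\le\lambda^2+2\lambda-2$.

If $\lambda\ge4$, then $q^2\mid m$ by Proposition~\ref{p1} and Lemma~\ref{l3}.
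Now
$$m-q^2=(n+1-q)(n+2+q).$$
Both factors lie strictly between $0$ and $q^2$, and they differ by $2q+1$. So no
prime divisor of $q$ divides both. Hence $q$ is not a prime power, and (c) holds.

If $\lambda=3$, then $5\le n\le13$. The numbers $k/4$ and $vk/20$ count lines
through a vertex and all lines, so they are integers. This leaves $n=8$ and
$n=10$, and Lemma~\ref{l6} excludes the latter.

If $\lambda=2$, then $n\in\{4,5,6\}$. A diamond-free graph with parameters
$(676,108,2,20)$ does not exist by~\cite[Section~IV]{MT}, so $n\ne4$.
Lemma~\ref{l6} excludes $n=5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The collinearity graph of a generalized quadrangle of order $(s,s^2-s-1)$ is
diamond-free and has parameters~\eqref{par} with $n=\lambda=s-1$. For $s\ge3$ it
splits by Proposition~\ref{p1}\,(C). Then $s=3$ by Lemma~\ref{l3}.
\end{proof}

\end{document}
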